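# HOMOGENEITY TEST FOR NORMAL MIXTURES WITH EQUAL WEIGHTS: THE COST OF UNEQUAL VARIANCES

Claude

*Autonomous unpublished manuscript*

Distinguishing a mixture of $k$ normal distributions in $\mathbb R^d$ from a single normal distribution has statistical query complexity $d^{\Omega(k)}$. The instances behind this bound have exponentially small mixing proportions. For well-separated components with equal proportions and a common covariance matrix, the exponent is known to fall to order $\log k$, and it has been an open question whether the common covariance matrix can be dispensed with. We answer in the negative for statistical query algorithms and low-degree polynomial tests. We construct a univariate normal mixture with all proportions equal to $1/k$ that is far from $N(0,1)$ in total variation but shares its first $\Omega(k)$ moments. This order is optimal, and it raises the lower bound for equal weights from $d^{\Omega(\log k)}$ to $d^{\Omega(k)}$. A second construction gives $d^{\Omega(k^{1/9})}$ when every pair of components must be arbitrarily well separated.

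**1. Introduction.** A mixture of $k$ normal distributions in $\mathbb R^d$ can be estimated in total variation from a sample of size polynomial in $k$ and $d$ [Ashtiani et al. (2020)]. The known general algorithms, beginning with Moitra and Valiant (2010) and Belkin and Sinha (2010), take time polynomial in $d$ only for fixed $k$. Diakonikolas, Kane and Stewart (2017) explained this by showing that even the test of homogeneity has statistical query complexity $d^{\Omega(k)}$. Their alternative is standard normal except in one hidden direction, along which it is a mixture with the first $2k-1$ moments of $N(0,1)$. Bruna et al. (2021) and Gupte, Vafa and Vaikuntanathan (2022) obtained cryptographic hardness for similar mixtures.

The proportions in the moment-matching construction are Gauss–Hermite weights, some of which are exponentially small in $k$. Buhai and Steurer (2023) showed that this matters. They gave quasi-polynomial algorithms for well-separated components with a common covariance matrix and polynomially large proportions. For equal proportions, Anderson et al. (2024) cluster such mixtures in time $f(k)d^{O(\log k)}$, and they achieve time $f(k)d^{O(1)}$ when it is the means that coincide. Diakonikolas et al. (2025) proved the matching statistical query bound $d^{\Omega(\log k)}$. They left open whether a quasi-polynomial algorithm exists when the covariance matrices may differ. To our knowledge, their bound remains the strongest for equal weights. The following example shows what is involved.

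EXAMPLE 1. Suppose that

$$(1.1)\qquad G=\frac1k\sum_{j=1}^kN(\theta_j,\sigma_j^2)$$

differs from $N(0,1)$ but has the same first $r\ge4$ moments. Let $Z\sim N(0,1)$.

1. *Equal variances.* If all $\sigma_j=\sigma$, then $\sigma<1$, and the uniform law on the points $x_j=\theta_j/\sqrt{1-\sigma^2}$ has the first $r$ moments of $Z$. Put $m=\lfloor r/2\rfloor-1$. The identity $EZ^{2m+2}=(2m+1)EZ^{2m}$ forces $\max x_j^2\ge2m+1$. Hence $(2m+1)^m/k\le EZ^{2m}\le m^m$, and $r\le2\log_2k+3$.

2. *Unequal variances.* Whatever the weights, $r\le2k-1$. This follows from the zero count of Kalai, Moitra and Valiant (2010); see Zhang and Zhang (2026).

3. *Infinitely many components.* Let $B$ be a Brownian motion and $T\le1$ a stopping time. Conditioning $B_1$ on the path up to $T$ gives
$$(1.2)\qquad N(0,1)=E\{N(B_T,1-T)\}.$$
If $T$ is the exit time from a bounded region, all the means are bounded.

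Our approach comes from the study of the EM-test by Chen and Li (2009). They fix the mixing proportion and ask which moments the remaining parameters can reach. For two components of weight $1/2$ with a common variance, the fourth moment can only fall below its normal value. Once the variances are freed, the normal moments become an interior point of the attainable set. We carry this contrast to $k$ components and to moments of order proportional to $k$. This requires a quantitative version of the interior point property, which we derive from (1.2).

Identity (1.2) is classical. It is the mean value property of the heat equation [Watson (1973)], and it shows that infinite location-scale mixtures need not be identifiable, a question studied in depth by Nguyen and Nguyen (2026). To pass from an integral to equal weights we use the method of Kane (2015), which Diakonikolas et al. (2025) also use, together with a Bernstein inequality, as Gilboa and Peled (2017) do on an interval. The new ingredients are the stopping regions, the inequalities proved on them and the construction of separated components.

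Section 2 presents the univariate mixture and Section 3 the mixture with well-separated components. Section 4 applies them to testing and learning in high dimension. Complete proofs are in the Appendix.

**2. Equal-weight mixtures on the line.**

2.1. *Moment matching.* Let $\phi$ be the standard normal density and $d_{TV}$ the total variation distance. For a distribution $G$ on $\mathbb R^q$, let $\chi^2(G)$ be its chi-squared divergence from $N(0,I_q)$.

THEOREM 1. *For every $\varepsilon\in(0,1)$ there is a constant $C$ with the following property. For all integers $r\ge1$ and $k\ge Cr$, there is a mixture* (1.1) *with $k$ distinct components such that:*

(a) *the first $r$ moments of $G$ are those of $N(0,1)$;*

(b) *$d_{TV}(G,N(0,1))\ge1-\varepsilon$;*

(c) *$|\theta_j|\le C$ and $(Ck)^{-1}\le\sigma_j\le1$ for all $j$, and $\chi^2(G)\le Ck$.*

By Example 1, the largest number of normal moments that a nontrivial equal-weight mixture can match is therefore of exact order $k$. With a common variance it is $O(\log k)$.

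2.2. *The choice of components.* For a polynomial $P$ of degree at most $r$, put

$$(2.1)\qquad u(a,t)=EP(a+\sqrt{1-t}\,Z).$$

The point $(a,t)$ stands for the component $N(a,1-t)$, and the origin for $N(0,1)$. We look for $k$ points at which the average of every such $u$ equals $u(0,0)$. For a large constant $L\ge2$, we take them on the curve

$$(2.2)\qquad \gamma(\zeta)=\bigl(\zeta\sqrt{t(\zeta)},\,t(\zeta)\bigr),\qquad t(\zeta)=\exp\{-(|\zeta|-L)_+^4\},\qquad\zeta\in\mathbb R.$$

Write $F=u\circ\gamma$, and let $V(F)$ be the total variation of this function. The main estimate is

$$(2.3)\qquad V(F)\le Cr\sup F\qquad\text{whenever }u(0,0)=0.$$

Thus no nonzero combination of the first $r$ centered moments keeps one sign on the curve, which is the interior point property. The factor $Cr$ measures how deep the interior point is, and it determines the number of components.

Informally, each part of the curve has a purpose. The flat part $|\zeta|\le L$ consists of point masses, which receive most of the weight and keep $G$ far from normal. The two sides approach the origin slightly outside a parabola and supply the tails of $N(0,1)$ without tiny weights. The fourth power makes the sides meet the flat part tangentially, so that the exit density of Brownian motion does not vanish at the junctions.

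**3. Equal-weight mixtures with well-separated components.** A small fraction of the components in Theorem 1 have large variances and overlap. The quasi-polynomial algorithms of Section 1 assume that all components are separated, so one might hope that separation restores tractability. The next result removes this possibility, at the price of a smaller number of moments.

THEOREM 2. *There is an absolute constant $C$ such that, for every $r\ge1$, some integer $k\in[r,Cr^9]$ has the following property. For every $\varepsilon>0$ there is a mixture $G=k^{-1}\sum_{j=1}^kN(\theta_j,\Sigma_j)$ on $\mathbb R^4$, with $0\prec\Sigma_j\preceq I_4$, such that:*

(a) *all moments of $G$ of order at most $r$ are those of $N(0,I_4)$;*

(b) *$d_{TV}(G,N(0,I_4))\ge1-\varepsilon$ and $\chi^2(G)<\infty$;*

(c) *any two components are at total variation distance at least $1-\varepsilon$.*

The additional dimensions allow a component to be wide in some directions and thin in others. Inside a ball we use point masses. Outside it we use normal distributions carried by two-dimensional planes tangent to the ball. In $\mathbb R^4$ this leads to the density proportional to $(y^2+b)\phi(y)$ along one axis of the plane, which has a representation similar to (1.2). We do not know the best exponent in place of 9.

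**4. Applications in high dimension.** Let $G$ be a distribution on $\mathbb R^q$ and $U$ a $d\times q$ matrix with orthonormal columns. Write $P_0=N(0,I_d)$, and let $P_U$ be the law of $UY+(I-UU^T)Z$ for independent $Y\sim G$ and $Z\sim P_0$. If $G$ is an equal-weight normal mixture, so is $P_U$. The distances in Theorems 1 and 2 are unchanged by this embedding. We wish to test

$$(4.1)\qquad H_0:P=P_0\qquad\text{versus}\qquad H_a:P=P_U\text{ for some }U.$$

A statistical query algorithm [Kearns (1998)] adaptively chooses $Q\ge1$ functions $g:\mathbb R^d\to[-1,1]$. For each, it receives a number within a tolerance $\tau\in(0,1]$ of $E_Pg$. It must succeed with probability at least $2/3$ for all admissible answers. Since $\tau^{-2}$ plays the role of a sample size, we measure its cost by $Q/\tau^2$.

The passage from matched moments to lower bounds is due to Diakonikolas, Kane and Stewart (2017); for polynomial tests see Kunisky, Wein and Bandeira (2019). We state and prove the version that we need.

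THEOREM 3. *Suppose that $G$ has the moments of $N(0,I_q)$ of all orders below $m$, and that $0<\chi^2(G)<\infty$.*

(a) *Every statistical query test for* (4.1) *satisfies*
$$Q/\tau^2\ge\{3\chi^2(G)\}^{-1}\{d/(q^2m)\}^{m/2}.$$

(b) *Let $f$ be a polynomial of degree at most $D$ in $n$ independent observations, with mean $0$ and variance $1$ under $P_0$. If $U$ is uniformly distributed, then*
$$(E\,E_{P_U}f)^2\le\exp\{n\chi^2(G)(q^2D/d)^{m/2}\}-1.$$

COROLLARY 1. *There is an absolute constant $c>0$ such that the following holds for $d\ge k\ge1/c$. Every statistical query test of $N(0,I_d)$ against the equal-weight mixtures of $k$ normal distributions at total variation distance at least $0.99$ from it has*
$$Q/\tau^2\ge ck^{-1}(d/k)^{ck}.$$
*The same bound holds for estimating such mixtures to within $1/3$ in total variation.*

For $d\ge k^2$ this is $d^{\Omega(k)}$, as for unrestricted weights. By Theorem 3(b), polynomial tests of degree at most $\sqrt d$ also need $d^{\Omega(k)}$ observations.

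COROLLARY 2. *There is an absolute constant $c>0$ such that the following holds for infinitely many $k$ and every $\varepsilon\in(0,0.01]$. Restrict the problems of Corollary* 1 *to mixtures whose components are pairwise at total variation distance at least $1-\varepsilon$. Then $Q/\tau^2\ge c_{k,\varepsilon}\,d^{ck^{1/9}}$ for all $d\ge4$, where $c_{k,\varepsilon}>0$.*

In particular, no statistical query algorithm has cost $f(k)d^{(\log k)^{O(1)}}$ on equal-weight mixtures, however large $f$ is and however well separated the components are. These conclusions concern the two classes of procedures in Theorem 3, and we make no claim about arbitrary algorithms.

## APPENDIX: PROOFS

Positive constants $c$ and $C$ may change from line to line. They may depend on $L$, but never on $r$, $k$ or the polynomial under consideration.

We use three classical inequalities [DeVore and Lorentz (1993), Chapter 4]. A polynomial of degree at most $r$ that is bounded by 1 on $[-1,1]$ has derivative bounded by $r^2$ there (Markov). At any complex $z$ it is bounded by $|z+\sqrt{z^2-1}|^r$, with the branch of modulus at least 1 (Bernstein). Consequently it is bounded by

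$$(A.1)\qquad \min\{\exp(Cr|z|),\ \exp(Cr|z+1|^{1/2})\}.$$

Finally, a trigonometric polynomial $S$ of degree $N$ satisfies $\int|S'|\le N\int|S|$ over a period (Zygmund).

A.1. *Equal weights.* The first lemma is a variant of a result of Kane (2015) that also locates the points.

LEMMA 1. *Let $\mu$ be an atomless probability measure on an open interval. Let $\mathcal F$ be a finite-dimensional space of bounded continuous functions on it, such that $\int F\,d\mu=0$ and $V(F)\le K\sup F$ for all $F\in\mathcal F$. If $0<\eta\le1$ and $k>K/\eta$, there are distinct points $x_1,\dots,x_k$ with $\sum_jF(x_j)=0$ for all $F\in\mathcal F$. Moreover, every interval $I$ contains at least $(1-\eta)k\mu(I)-1$ of them.*

PROOF. Fix an inner product on $\mathcal F$ and a probability measure $\lambda$ with a positive density on the interval. Let $\lambda_F$ be the probability measure proportional to $e^F\lambda$, and put $\nu_F=(1-\eta)\mu+\eta\lambda_F$. Let $x_j(F)$ be the $(j-\frac12)/k$ quantile of $\nu_F$. These points are distinct, are continuous in $F$ and have the stated counting property. Their empirical distribution function is within $1/(2k)$ of that of $\nu_F$, so integration by parts gives

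$$\frac1k\sum_jF(x_j(F))\ge\eta\int F\,d\lambda_F-\frac K{2k}\sup F.$$

A nonzero $F\in\mathcal F$ has $\sup F>0$, and $\int F\,d\lambda_{RF}$ increases to $\sup F$ as $R\to\infty$. By compactness of the unit sphere, $\int F\,d\lambda_F>\frac12\sup F$ for all $F$ on some large sphere. There the right side is positive.

Define $\Psi:\mathcal F\to\mathcal F$ by $\langle\Psi(F),\tilde F\rangle=\sum_j\tilde F(x_j(F))$ for all $\tilde F\in\mathcal F$. This map is continuous, and $\langle\Psi(F),F\rangle>0$ on that sphere. By Brouwer's theorem it has a zero. $\square$

A.2. *The heat equation.* Let $\mathcal U_r$ be the space of functions (2.1). Its members are combinations of monomials $a^it^j$ with $i+2j\le r$, and they satisfy $u_t+\frac12u_{aa}=0$. Hence $u(B_t,t)$ is a martingale. Consider a region

$$\Omega=\{(a,t):0\le t\le1,\ |a|\le\psi(t)\},$$

where $\psi$ is continuous, $\psi(0)=0$, and $\psi$ is smooth and positive on $(0,1)$. Optional stopping shows that $u$ attains its extremes over $\Omega$ on the boundary.

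Let $p$ be smooth and even in $a$, with $p=0$ and $p_a\le0$ at $a=\psi(t)$. Differentiating $\int up\,da$ in $t$ and integrating by parts gives, for $0<t_0<t_1<1$,

$$(A.2)\qquad\begin{aligned}\int up\,da\Big|_{t_0}={}&\int up\,da\Big|_{t_1}+\frac12\int_{t_0}^{t_1}\{u(\psi,t)+u(-\psi,t)\}\,|p_a(\psi,t)|\,dt\\&+\int_{t_0}^{t_1}\!\!\int u\,(\tfrac12p_{aa}-p_t)\,da\,dt.\end{aligned}$$

All integrals in $a$ are over $|a|\le\psi(t)$. We write $\zeta=a/\sqrt t$ and $\Gamma(a,t)=t^{-1/2}\phi(\zeta)$.

A.3. *The univariate construction.* In this subsection $\psi(t)=\sqrt t\{L+(\log1/t)^{1/4}\}$. The boundary of $\Omega$ is then the curve (2.2) together with the origin. For $u\in\mathcal U_r$ we write $F=u\circ\gamma$.

LEMMA 2. *If $u\ge0$ on $\Omega$, then $\int F\phi\le Cu(0,0)$.*

PROOF. Put $s=(\log1/t)^{1/4}$, $y=L+s$ and $\kappa=1/\{8(L+1)\}$. Define

$$\beta=\kappa(1+s^{-3}),\qquad\Delta=y^2-\zeta^2,\qquad x=\beta\Delta,\qquad p=\Gamma R(t)(1-e^{-x}),$$

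with $R>0$ to be chosen. A dot denotes $t\,\partial/\partial t$ at fixed $\zeta$, so that $\dot s=-1/(4s^3)$. Direct calculation gives

$$\tfrac12p_{aa}-p_t=t^{-1}\Gamma Re^{-x}\{-(\dot R/R)(e^x-1)-W\},$$

where $W=\dot x-\frac12x_{\zeta\zeta}+\frac12x_\zeta^2+\frac12\zeta x_\zeta$. Explicitly,

$$\frac W\beta=\frac{3\Delta}{4s^4(1+s^3)}-\frac y{2s^3}+1+(2\beta-1)\zeta^2.$$

Treating $s\le1$ and $s\ge1$ separately, we find $2\beta y^2\le y/(4s^3)+y^2/4$. Also $1\le y^2/4$. Therefore, on $\Omega$,

$$W/\beta\le(1+s^{-4})\Delta-y/(4s^3)-y^2/2.$$

Suppose $W>0$. Then $\Delta\ge s/4$ if $s\le1$, and $\Delta\ge s^2/4$ if $s\ge1$. In both cases $x\ge\kappa(s^2+s^{-2})/8$. Moreover,

$$W\le(1+s^{-4})x\le(1+s^{-4})e^{-x/2}(e^x-1).$$

Hence $\frac12p_{aa}-p_t\ge0$ throughout $\Omega$ if we define $R$ by $R(1)=1$ and

$$-\dot R/R=(1+s^{-4})\exp\{-\kappa(s^2+s^{-2})/16\}.$$

The right side is integrable against $|dt/t|=4s^3\,ds$, so $1\le R\le C$.

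Let $t_0\to0$ and $t_1\to1$ in (A.2). The left side has upper limit at most $Cu(0,0)$, because $p\le C\Gamma$ and $\psi(t_0)\to0$. The first term on the right tends to $\int_{-L}^LF\phi$, because $x\to\infty$ for $|\zeta|<L$. On each side of $\Omega$,

$$\tfrac12|p_a|\,|dt|=4R\beta ys^3\phi(y)\,dy\ge8\kappa\,\phi(y)\,dy.$$

The last term of (A.2) is nonnegative, and the lemma follows. $\square$

LEMMA 3. *For all $u\in\mathcal U_r$, we have $V(F)\le Cr\int|F|\phi$.*

PROOF. Let $M=\sup|F|=\sup_\Omega|u|$. The points $\pm L$ cut the line into three pieces. On each piece $F$ is the restriction of an entire function, which we also call $F$.

*Step 1: growth at complex points.* The region $\Omega$ contains the points $(\alpha_1-\alpha_2,\alpha_1+\alpha_2)$ with $0\le\alpha_1,\alpha_2\le\frac12$. Applying (A.1) in each $\alpha_i$ gives

$$(A.3)\qquad|u(a,t)|\le M\exp\{Cr(|a|+|t|)^{1/2}\},\qquad(a,t)\in\mathbb C^2.$$

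In particular, if $\zeta$ is real and $F$ is continued from its piece, then

$$(A.4)\qquad|F(z)|\le M\exp(Cre^{-\zeta^4/5}),\qquad|z-\zeta|\le3.$$

For small $\delta>0$ we have $\psi(1-\delta)\ge L+\delta^{1/2}$. So, for a small $c$, $\Omega$ also contains the points $(L+\alpha_1,1-\alpha_1^2-\alpha_2)$ with $|\alpha_1|\le c$ and $0\le\alpha_2\le c$. In these coordinates $u$ has degree at most $r$ in each variable, and (A.1) bounds it by $M\exp\{Cr(|\alpha_1|+|\alpha_2|^{1/2})\}$.

On the continuation of either piece adjacent to $L$, the point $\gamma(L+z)$ has $\alpha_1=O(|z|)$ and $\alpha_2=O(|z|^2)$. Using symmetry at $-L$, we obtain, for $z$ in any fixed bounded set,

$$(A.5)\qquad|F(\pm L+z)|\le Me^{Cr|z|}.$$

*Step 2: a local inequality.* Divide $\mathbb R\setminus\{\pm L\}$ into intervals $I$ whose lengths $\ell_I\le1$ are comparable to $\min\{1,\operatorname{dist}(I,\pm L)\}$. Choose them so that the concentric tripled intervals $3I$ avoid $\pm L$ and have bounded overlap. Put $m_I=\ell_I\min_{3I}\phi$. By (A.4) and (A.5), $|F|\le M\exp(C_1rm_I)$ on the disc of radius $3\ell_I$ concentric with $I$, for a constant $C_1$.

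A polynomial $P$ of degree $N\ge1$ satisfies $\int_{-1/3}^{1/3}|P'|\le CN\int_{-1}^1|P|$, as one sees by applying Zygmund's inequality to $P(\cos\vartheta)\sin\vartheta$. Rescale this to $3I$ and apply it to the Taylor polynomial of $F$ of degree $N$ at the center of $I$. By Cauchy's estimates, the remainder contributes at most $CN2^{-N}M\exp(C_1rm_I)$. Thus

$$(A.6)\qquad\int_I|F'|\le\frac{CN}{m_I}\int_{3I}|F|\phi+CM\exp(C_1rm_I-N/2).$$

*Step 3: summation.* For $\eta\in(0,1)$, choose $J=C_\eta(\log2r)^{1/4}$ so that the arcs of $\gamma$ with $|\zeta|\ge J$ have length at most $\eta/r^2$. Let $E$ be the set where $|\zeta|\ge J$ or $\operatorname{dist}(\zeta,\pm L)\le\eta/r$.

By (A.3) and Cauchy's estimates, $|\nabla u|\le Cr^2M$ on these arcs. By (A.5), $|F'|\le CrM$ on the rest of $E$. Hence $\int_E|F'|\le C\eta M$, and we fix $\eta$ to make this at most $M/4$.

Consider the intervals $I$ not contained in $E$. Those within distance 1 of $\pm L$ have $m_I\ge c\ell_I\ge c'/r$, and there are boundedly many in each dyadic range of lengths. The others are $O(J)$ in number and have $m_I\ge c\phi(J+3)\ge c'r^{-1/2}$. Consequently

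$$\sum_Ie^{-\Lambda rm_I}\le C\sum_{j\ge0}e^{-c\Lambda2^j}+CJe^{-c\Lambda\sqrt r},$$

which tends to zero as $\Lambda\to\infty$, uniformly in $r$.

Use (A.6) with $N=\lceil2(C_1+\Lambda)rm_I\rceil$ and a sufficiently large constant $\Lambda$. Then $N/m_I\le Cr$, and summation gives

$$V(F)\le Cr\int|F|\phi+M/2.$$

Finally, $M\le\int|F|\phi+V(F)$, and $V(F)<\infty$ because $\gamma$ has finite length. The lemma follows. $\square$

PROOF OF THEOREM 1. Suppose $u(0,0)=0$ and put $S=\sup F\ge0$. Then $S-u\ge0$ on $\Omega$, so Lemma 2 gives

$$\int|F|\phi\le S+\int(S-F)\phi\le CS.$$

Together with Lemma 3, this proves (2.3).

Let $T=\inf\{t>0:|B_t|\ge\psi(t)\}\wedge1$. By the law of the iterated logarithm, $T>0$ almost surely, and $\Pr(T=1)\to1$ as $L\to\infty$. Fix $L$ so that $\Pr(T=1)\ge1-\varepsilon/8$. Let $\mu$ be the law of $B_T/\sqrt T$. It is atomless, because $(B_t,t)$ passes through a given point with $t>0$ with probability zero. Optional stopping gives $\int F\,d\mu=u(0,0)$.

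Apply Lemma 1 with $\mathcal F=\{u\circ\gamma:u\in\mathcal U_r,\ u(0,0)=0\}$, $K=Cr$ and $\eta=\varepsilon/8$. For every $k\ge C'r$ we obtain distinct points $(a_j,t_j)$ on the curve such that $k^{-1}\sum_jN(a_j,1-t_j)$ has the first $r$ moments of $N(0,1)$. At least $(1-\varepsilon/2)k$ of them have $t_j=1$.

Replace a variable $X$ with this law by $\sqrt{1-\delta}\,X+\sqrt\delta\,Z$, with $Z$ independent of $X$. This preserves the matched moments, the equal weights and the distinctness of the components. The resulting $G$ has bounded means and variances in $[\delta,1]$. At least $(1-\varepsilon/2)k$ of the variances equal $\delta$.

Choose $z\ge1$ with $\Pr(|Z|>z)\le\varepsilon/4$, and take $\sqrt\delta=\varepsilon/(4kz)$. The union of the intervals $\theta_j\pm z\sqrt\delta$ has probability at least $1-3\varepsilon/4$ under $G$ and at most $\varepsilon/4$ under $N(0,1)$. This proves (b). For (c), convexity gives

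$$1+\chi^2(G)\le\max_j\{\sigma_j^2(2-\sigma_j^2)\}^{-1/2}\exp\{\theta_j^2/(2-\sigma_j^2)\}\le Ck.\qquad\square$$

A.4. *The separated construction.* Define $b$ by $(1+b)e^{-b}=1/4$. Then $b>2$ and $\Pr(\chi_4^2>2b)=1/4$. Let $Y$ have density $(y^2+b)\phi(y)/(1+b)$.

LEMMA 4. *For every $N\ge Cr^6$, there is an equal-weight mixture of $N$ normal distributions with variances in $[0,1]$ that has the first $r$ moments of $Y$.*

PROOF. Put $H=\Gamma_{aa}+(b+1)\Gamma$. Then $H_t=\frac12H_{aa}$ and $H(a,1)=(a^2+b)\phi(a)$. For $u$ as in (2.1), the integral $\int_{\mathbb R}uH\,da$ does not depend on $t$, and it equals $(1+b)EP(Y)$. Explicitly,

$$\begin{aligned}H&=t^{-3/2}\phi(\zeta)\{\zeta^2-1+(b+1)t\},\\-H_a&=t^{-2}\phi(\zeta)\{\zeta^3-3\zeta+(b+1)t\zeta\},\\2H_t&=t^{-5/2}\phi(\zeta)\{\zeta^4-6\zeta^2+3+(b+1)t(\zeta^2-1)\}.\end{aligned}$$

For $\zeta\ge3$ and $t\le1$, we therefore have $-H_a\ge H>0$ and $2H_t\ge H$. Let $c_0=\phi(3)$. Since $H>c_0$ at $\zeta=3$, the equation $H(a,t)=c_0$ has a unique root $a=\psi(t)>3\sqrt t$. This $\psi$ is smooth and increasing on $(0,1]$, and $\psi(t)\to0$ as $t\to0$. Let $\Omega$ be the corresponding region.

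Use (A.2) with $p=H-c_0$, so that its last term vanishes. Its left side differs from $\int_{\mathbb R}uH\,da$ by the integral of $u$ against the function equal to $c_0$ on $|a|\le\psi(t_0)$ and to $H\le c_0$ elsewhere. This difference tends to zero with $t_0$, by dominated convergence. Hence

$$EP(Y)=\int u\,d\mu,$$

where $(1+b)\mu$ equals $\frac12|H_a|\,dt$ on the two sides of $\Omega$ and $\{H(a,1)-c_0\}\,da$ on the segment $t=1$.

On the sides, $|H_a|\,dt=H_t\,|da|$, so $\mu$ dominates a constant multiple of arc length. On the segment, $H(a,1)$ has negative derivative for $a>0$, because $b>2$. The density there is thus at least $c\{\psi(1)-|a|\}$. It follows that $\mu$ is an atomless probability measure, and that every boundary arc of length $\ell\le1$ has mass at least $c\ell^2$.

From every point of $\Omega$ start two segments contained in $\Omega$, whose lengths and whose angle with each other are bounded below. For $a\ge0$ and $t\le\frac12$, use the directions $(0,1)$ and $(-1,1)$, recalling that $\psi$ increases and $\psi(t)\ge t$. For $a\ge0$ and $t\ge\frac12$, use $(-1,0)$ and $(-1,-c)$ with $c$ small. For $a<0$, reflect. Markov's inequality along these segments gives $|\nabla u|\le Cr^2M$ on $\Omega$, where $M=\sup_\Omega|u|$.

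Let $F$ be the restriction of $u$ to the boundary with the origin removed, parametrized by arc length. Then $V(F)\le Cr^2M$. Also $|F|\ge M/2$ on an arc of length $c/r^2$, so $M\le Cr^4\int|F|\,d\mu$. If $\int F\,d\mu=0$, it follows that

$$V(F)\le Cr^6\int|F|\,d\mu\le2Cr^6\sup F.$$

Lemma 1 with $\eta=1$ completes the proof. $\square$

PROOF OF THEOREM 2. Let $S\sim\chi_4^2$, whose density is $se^{-s/2}/4$. Take $N=\lceil Cr^6\rceil$ with $C$ large. We first match the moments of $S$ by the squared norms of $4N$ degenerate normal vectors.

Given $S<2b$, every subinterval of $(0,2b)$ of length $\ell$ has probability at least $c\ell^2$. The last paragraph of the preceding proof therefore applies to polynomials on this interval. It yields $s_1,\dots,s_{3N}\in(0,2b)$ whose uniform law has the first $r$ moments of $S$ given $S<2b$. Put $X_j=(\sqrt{s_j},0,0,0)$ for $j\le3N$.

Given $S>2b$, the variable $S-2b$ has density proportional to $(x+2b)e^{-x/2}$. In polar coordinates one sees that this is the law of $Y^2+Z^2$, with $Z\sim N(0,1)$ independent of $Y$. Let $Y_1,\dots,Y_N$ be the components from Lemma 4, and put $X_{3N+j}=(Y_j,Z,\sqrt{2b},0)$. Since $\Pr(S<2b)=3/4$,

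$$(A.7)\qquad\frac1{4N}\sum_{j=1}^{4N}E|X_j|^{2l}=ES^l,\qquad2l\le r.$$

The support of each $X_j$ is a proper affine subspace. Its point $v_j$ nearest to the origin is nonzero.

Identify $\mathbb R^4$ with the quaternions. By Bondarenko, Radchenko and Viazovska (2015), there are $n\le Cr^3$ distinct unit vectors $\omega_1,\dots,\omega_n$ over which the average of every polynomial of degree at most $r$ equals its average over the unit sphere. Let $P$ be such a polynomial. Then $n^{-1}\sum_iP(\omega_ix)$ is the average of $P$ over the sphere of radius $|x|$, which is a polynomial in $|x|^2$ of degree at most $r/2$.

Choose unit quaternions $\xi_1,\dots,\xi_{4N}$ successively so that the points $\omega_i\xi_jv_j$ are all distinct. Each choice has to avoid only finitely many values. Let $G_0$ be the equal-weight mixture of the $k=4Nn$ laws of $\omega_i\xi_jX_j$. By (A.7), $G_0$ has the moments of $N(0,I_4)$ up to order $r$.

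The supports of these $k$ normal laws are distinct proper affine subspaces, because their points nearest to the origin differ. Of two distinct supports, one is not contained in the other, and its normal law gives the other probability zero. The components are therefore mutually singular, and $G_0$ is singular with respect to $N(0,I_4)$.

Finally, apply the map $X\mapsto\sqrt{1-\delta}\,X+\sqrt\delta\,Z$ with an independent $Z\sim N(0,I_4)$. The matched moments are preserved. The covariance matrices now lie between $\delta I_4$ and $I_4$, so $\chi^2(G)<\infty$. Total variation distance is lower semicontinuous under weak convergence, so (b) and (c) hold for small $\delta$. $\square$

A.5. *The lower bounds.*

PROOF OF THEOREM 3. Let $h_U=dP_U/dP_0-1$, and take inner products in $L^2(P_0)$. Let $T_l$ be the $l$th normalized Hermite coefficient tensor of $G$. Then $T_l=0$ for $1\le l<m$, and $\sum_{l\ge m}\|T_l\|^2=\chi^2(G)$.

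The degree $l$ parts of $h_U$ and $h_{U'}$ have inner product $K_l=\langle T_l,(U^TU')^{\otimes l}T_l\rangle$. With $\rho\le1$ the operator norm of $U^TU'$, it follows that

$$(A.8)\qquad|\langle h_U,h_{U'}\rangle|\le\sum_{l\ge m}|K_l|\le\chi^2(G)\rho^m.$$

Let $U$ and $U'$ be independent and uniform. Each entry of $U^TU'$ has $2j$th moment at most $(2j-1)!!/d^j\le(j/d)^j$. Bounding $\rho$ by the Frobenius norm gives

$$(A.9)\qquad(E\rho^j)^2\le E\rho^{2j}\le(q^2j/d)^j.$$

(a) Fix a query $g$ and put $e(U)=\langle g,h_U\rangle=E_{P_U}g-E_{P_0}g$. Since $\|g\|\le1$, two applications of the Cauchy–Schwarz inequality give

$$Ee(U)^2\le\|E\{e(U)h_U\}\|\le\{Ee(U)^2\}^{1/2}\{E\langle h_U,h_{U'}\rangle^2\}^{1/4}.$$

By (A.8) and (A.9), $Ee(U)^2\le A$, where $A=\chi^2(G)(q^2m/d)^{m/2}$.

Fix the random choices of the algorithm and answer each query $g$ by $E_{P_0}g$. The resulting queries do not depend on $U$. By Chebyshev's inequality, all these answers are also admissible for $P_U$, except with probability at most $QA/\tau^2$. The rejection probabilities under the two hypotheses must differ by at least $1/3$, so $QA/\tau^2\ge1/3$.

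(b) Project $E\prod_{i=1}^n\{1+h_U(X_i)\}$ onto the polynomials of degree at most $D$. The squared norm of the projection is $E\sum\prod_iK_{l_i}$, where the sum is over $l_1+\dots+l_n\le D$ and $K_0=1$. A nonzero term has $s\le D/m$ nonzero indices. By (A.8) and (A.9), the squared norm is at most

$$\sum_{s\le D/m}\binom ns\chi^2(G)^sE\rho^{ms}\le\exp\{n\chi^2(G)(q^2D/d)^{m/2}\}.$$

Removing the constant term and applying the Cauchy–Schwarz inequality proves (b). $\square$

PROOF OF COROLLARIES 1 AND 2. For Corollary 1, use Theorem 1 with $\varepsilon=0.01$, $C\ge2$ and $r=\lfloor k/C\rfloor$. Then $m=r+1$ lies between $k/C$ and $k$, and Theorem 3(a) with $q=1$ gives the bound for tests. For Corollary 2, use Theorem 2 with $q=4$ and $m=r+1\ge ck^{1/9}$.

It remains to turn an estimator $\hat P$ into a test. Let $A$ be a set maximizing $\hat P(A)-P_0(A)$, and query its indicator with tolerance $\min(\tau,0.1)$. If $d_{TV}(\hat P,P_U)\le1/3$, then $P_U(A)-P_0(A)\ge0.99-2/3>0.3$. Rejecting when the answer exceeds $P_0(A)+0.15$ thus solves (4.1), and it increases $Q/\tau^2$ by at most a constant factor. $\square$

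## REFERENCES

Anderson, P., Bafna, M., Buhai, R.-D., Kothari, P. K. and Steurer, D. (2024). Dimension reduction via sum-of-squares and improved clustering algorithms for non-spherical mixtures. Preprint.

Ashtiani, H., Ben-David, S., Harvey, N., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. *J. ACM* **67**.

Belkin, M. and Sinha, K. (2010). Polynomial learning of distribution families. In *Proc. FOCS*.

Bondarenko, A., Radchenko, D. and Viazovska, M. (2015). Well-separated spherical designs. *Constr. Approx.* **41**.

Bruna, J., Regev, O., Song, M. J. and Tang, Y. (2021). Continuous LWE. In *Proc. STOC*.

Buhai, R.-D. and Steurer, D. (2023). Beyond parallel pancakes: Quasi-polynomial time guarantees for non-spherical Gaussian mixtures. In *Proc. COLT*.

Chen, J. and Li, P. (2009). Hypothesis test for normal mixture models: The EM approach. *Ann. Statist.* **37**.

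DeVore, R. A. and Lorentz, G. G. (1993). *Constructive Approximation*. Springer, Berlin.

Diakonikolas, I., Kane, D. M., Karmalkar, S., Lee, J. C. H. and Pittas, T. (2025). On learning parallel pancakes with mostly uniform weights. In *Proc. ICML*.

Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. In *Proc. FOCS*.

Gilboa, S. and Peled, R. (2017). Chebyshev-type quadratures for doubling weights. *Constr. Approx.* **45**.

Gupte, A., Vafa, N. and Vaikuntanathan, V. (2022). Continuous LWE is as hard as LWE & applications to learning Gaussian mixtures. In *Proc. FOCS*.

Kalai, A. T., Moitra, A. and Valiant, G. (2010). Efficiently learning mixtures of two Gaussians. In *Proc. STOC*.

Kane, D. M. (2015). Small designs for path-connected spaces and path-connected homogeneous spaces. *Trans. Amer. Math. Soc.* **367**.

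Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *J. ACM* **45**.

Kunisky, D., Wein, A. S. and Bandeira, A. S. (2019). Notes on computational hardness of hypothesis testing: Predictions using the low-degree likelihood ratio. arXiv:1907.11636.

Moitra, A. and Valiant, G. (2010). Settling the polynomial learnability of mixtures of Gaussians. In *Proc. FOCS*.

Nguyen, N. N. and Nguyen, X. (2026). Identifiability of infinite location-scale Gaussian mixtures. arXiv:2611.29836.

Watson, N. A. (1973). A theory of subtemperatures in several variables. *Proc. London Math. Soc.* **26**.

Zhang, Y. and Zhang, Q. (2026). Solving the Ho–Nguyen conjecture for Gaussian mixtures: Applications to mixtures of experts. arXiv:2610.27265.
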